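# Family rigidity of elliptic genera without modular invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Liu–Ma rigidity theorem for a family of Dirac operators on loop space twisted by a positive energy representation of any level. It uses neither modular transformations nor the fixed sets of finite subgroups. One lemma on Fourier series gives both the periodicity and the holomorphy of the index. The same argument proves the accompanying vanishing theorem and the spin$^c$ theorem.

## 1. The theorem and its earlier proofs

Let $\pi:M\to B$ be a smooth fibre bundle of closed manifolds, with fibre $X$ of dimension $2k$, and let $S^1$ act fibrewise on $M$. Let $V$ be a real vector bundle of rank $2l$ on $M$. Assume that $V$ and the vertical tangent bundle $TX$ have equivariant spin structures. Write $D$ for the fibrewise Dirac operator and $\eta$ for the generator of $H^2(BS^1;\mathbb Z)$.

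Let $E=\bigoplus_{j\ge0}E_j$ be an irreducible positive energy representation of $\widetilde L\mathrm{Spin}(2l)$ of level $m$. Each $E_j$ is a finite dimensional representation of $\mathrm{Spin}(2l)$, so it gives an associated bundle $E_j(V)$. Define equivariant bundles $\Theta_j$ by

$$\sum_{j\ge0}q^j\Theta_j=\bigotimes_{j\ge1}S_{q^j}(TX\otimes\mathbb C)\otimes\sum_{j\ge0}q^jE_j(V).$$

**Theorem 1.** *Suppose that, for some integer $n$,*

$$m\,p_1(V)_{S^1}-p_1(TX)_{S^1}=n\eta^2\quad\text{in }H^4_{S^1}(M;\mathbb Q).$$

*If $n=0$, then $\mathrm{ch}_g\,\mathrm{Ind}(D\otimes\Theta_j)\in H^*(B;\mathbb C)$ is independent of $g\in S^1$ for every $j$. If $n<0$, it is zero.*

The case $n=0$ is the main theorem of Liu and Ma [LM2, Theorem 1.2]. The case $n<0$ is their Corollary 1.1.

### Earlier proofs

The rigidity theorems were conjectured by Witten [Wi]. There are two main methods of proof.

The first is due to Taubes [T] and Bott–Taubes [BT]. It passes to the submanifolds fixed by finite subgroups of $S^1$ and requires careful control of orientations and signs there. Rosu [R] and Liu–Ma–Zhang [LMZ] extended it to families of elliptic genera, the latter in $K$-theory. Ando [An] extended it to all levels under an integral hypothesis on $p_1/2$.

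The second is Liu's method of modular invariance [L1, L2], which proves Theorem 1 when $B$ is a point. Dessai–Jung [DJ] give a detailed treatment for the classical elliptic genus, and [LM1, LM2] extend the method to families. To my knowledge it is the simplest known proof. The survey [Wa] describes it that way, and recent work such as [GLW] still follows it.

At level $m$, Liu's method moves each possible pole to the real axis by an element of $SL_2(\mathbb Z)$. Jacobi's transformation formula and the Kac–Peterson theorem identify the transformed function as a combination of index series of other level $m$ representations. An argument in the two variables $e^{2\pi it}$ and $q$ then shows that these series have no real poles.

### What is new

The new point is that the transformed function need not be identified. The Lemma in §3 excludes real poles for *every* Weyl-invariant periodic twist that is regular at real points. Rescaling our twist by a primitive period and multiplying by a Gaussian produces a twist of this kind, as a parity check shows.

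The proof of Theorem 1 therefore does not need:

- the Kac–Peterson theorem, the Weyl–Kac formula, or the convergence of affine characters;
- Jacobi's transformation formula, or any action of $SL_2(\mathbb Z)$;
- the two-variable argument for removing poles;
- fixed sets of finite subgroups, or any signs in the fixed point formula.

Its inputs are the index theorem, localization in equivariant cohomology, and the affine Weyl symmetry of the weights of $E$.

Several ideas are borrowed. That real poles cancel because an index is a character goes back to Atiyah–Hirzebruch [AH]. Writing a possible pole as a rational multiple of a primitive period is Liu's idea. Arbitrary Weyl-invariant theta functions appear as twists in Ando's work, following Looijenga. The Gaussian is the classical factor that makes a theta function periodic, up to sign, along a chosen period.

## 2. Standard facts

Write $e(z)=e^{2\pi iz}$. Let $G=SO(2k)\times\mathrm{Spin}(2l)$, and let $P\to M$ be the equivariant principal $G$-bundle given by $TX$ and $V$. The maximal torus of $G$ is $\mathbb R^{k+l}/L$, where

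$$L=\mathbb Z^k\times L_0,\qquad L_0=\{\gamma\in\mathbb Z^l:\gamma\cdot\gamma\text{ is even}\}.$$

Every Weyl-invariant trigonometric polynomial on this torus is a complex linear combination of characters of $G$.

Use coordinates $v=(x,u)\in\mathbb C^k\times\mathbb C^l$, with the bilinear dot product. Call $\phi(v)$ *admissible* if it is Weyl-invariant, meromorphic on $\mathbb C^{k+l}$, and holomorphic at $0$. Its Taylor series defines an equivariant characteristic class $\phi(P)$. We normalize so that the equivariant Chern roots are $2\pi i$ times the coordinates, and we put $\eta=2\pi it$.

Fix $p\ge0$, and let

$$\langle\phi\rangle(t)\in H^{2p}(B;\mathbb C)[[t]]$$

be the component in $H^{2p}(B)$ of the fibre integral $\pi_*\phi(P)$. We need four properties of this linear operation.

**Scaling.** If $\phi$ is homogeneous of degree $d$, then $\langle\phi\rangle$ is a multiple of $t^{d-k-p}$. Hence, for $\omega\in\mathbb C^\times$,

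$$\langle\phi(\omega\,\cdot)\rangle(t)=\omega^{k+p}\langle\phi\rangle(\omega t).\tag{1}$$

**Gaussians.** Put $Q(v)=m\,u\cdot u-x\cdot x$. The hypothesis of Theorem 1 says that $Q(P)=nt^2$. Hence, for $c\in\mathbb C$,

$$\langle e^{cQ}\phi\rangle(t)=e^{cnt^2}\langle\phi\rangle(t).\tag{2}$$

**The index theorem.** Put $\widehat A(x)=\prod_s\pi x_s/\sin\pi x_s$. If $f$ is the character of a representation $\rho$ of $G$, then

$$\langle\widehat Af\rangle(t)=\big[\mathrm{ch}_{e(t)}\mathrm{Ind}\big(D\otimes(P\times_G\rho)\big)\big]_{2p}.\tag{3}$$

This is the Atiyah–Singer theorem for families [AS], applied to the finite approximations $M\times_{S^1}S^{2d+1}\to B\times\mathbb{CP}^d$ of the Borel construction. The index lies in $K_{S^1}(B)=K(B)\otimes R(S^1)$, so the right side of (3) is a Laurent polynomial in $e(t)$.

**Localization.** There is a formula

$$\langle\phi\rangle(t)=\sum_{\nu,\alpha}c_{\nu,\alpha}(t)\,(\partial^\alpha\phi)(t\nu).\tag{4}$$

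The sum runs over a fixed finite set of $\nu\in L$ and multi-indices $\alpha$. The coefficients $c_{\nu,\alpha}\in H^{2p}(B;\mathbb C)[t^{-1}]$ do not depend on $\phi$.

Indeed, the localization theorem [AB] gives

$$\pi_*\phi(P)=\sum_Y(\pi|_Y)_*\frac{\phi(P)|_Y}{\mathrm{Eul}(N_Y)},$$

where $Y$ runs over the components of $M^{S^1}$ and $\mathrm{Eul}(N_Y)$ is the equivariant Euler class of the normal bundle. Its inverse is a polynomial in $t^{-1}$. Over $Y$, the circle acts on $P$ through a homomorphism $S^1\to G$ conjugate to some $\nu\in L$. By the splitting principle, $\phi(P)|_Y=\phi(t\nu+\xi)$, where $\xi$ denotes the normalized ordinary Chern roots. These are nilpotent, so Taylor expansion in $\xi$ gives (4).

By (4), $\langle\phi\rangle$ is the Taylor series at $0$ of a meromorphic function on $\mathbb C$ (compare [DJ] and [R, Proposition B]). We use the same symbol for this function. Identities (1)–(3) hold for these functions by analytic continuation.

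## 3. Proof of Theorem 1

**Lemma.** *Let $f$ be admissible, $L$-periodic, and holomorphic at every real point. Then $\langle\widehat Af\rangle$ has no real poles and has period $1$.*

*Proof.* The Fourier series $\sum_\lambda a_\lambda e(\lambda\cdot v)$ of $f$ converges on $\mathbb R^{k+l}$ together with all its derivatives. Its partial sums $f_R$ over $|\lambda|\le R$ are Weyl-invariant, so they are linear combinations of characters. By (3), each $\langle\widehat Af_R\rangle$ is entire and has period $1$.

By (4) and the Leibniz rule, each Laurent coefficient of $\langle\widehat Af\rangle$ at a real point $t_0$ is a fixed finite linear combination of derivatives of $f$ at the real points $t_0\nu$. It is therefore the limit of the corresponding coefficient of $\langle\widehat Af_R\rangle$. So the coefficients of negative order vanish, and the coefficients at $t_0$ and $t_0+1$ agree. ∎

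Fix $\tau$ with $\operatorname{Im}\tau>0$. Put $q=e(\tau)$, $\Omega=\mathbb Z+\mathbb Z\tau$, and

$$\theta(z)=\sin\pi z\prod_{j\ge1}\big(1-q^je(z)\big)\big(1-q^je(-z)\big).$$

The product shows that $\theta$ is odd and entire, that it has simple zeros exactly on $\Omega$, and that

$$\theta(z+a+b\tau)=(-1)^{a+b}e^{-\pi i(2bz+b^2\tau)}\theta(z)\qquad(a,b\in\mathbb Z).\tag{5}$$

**Proposition.** *Let $\chi$ be an entire Weyl-invariant function on $\mathbb C^l$ such that, for all $\gamma\in L_0$,*

$$\chi(u+\gamma)=\chi(u),\qquad\chi(u+\tau\gamma)=e^{-\pi im(2\gamma\cdot u+\tau\,\gamma\cdot\gamma)}\chi(u).\tag{6}$$

*Put $\phi(v)=\chi(u)\prod_s\pi x_s/\theta(x_s)$ and $F=\langle\phi\rangle$. Then $F$ is entire and*

$$F(t+1)=F(t),\qquad F(t+\tau)=e^{-\pi in(2t+\tau)}F(t).\tag{7}$$

*Moreover, $F$ is constant if $n=0$ and zero if $n<0$.*

*Proof.* Let $\omega=a+b\tau$ be a *primitive* period, meaning that $\gcd(a,b)=1$. Put

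$$\theta_\omega(z)=e^{\pi ib\omega z^2}\theta(\omega z),\qquad\chi_\omega(u)=e^{\pi imb\omega\,u\cdot u}\chi(\omega u).$$

Since $b\omega-b^2\tau=ab$, equations (5) and (6) give

$$\theta_\omega(z+1)=(-1)^{a+b+ab}\,\theta_\omega(z)=-\theta_\omega(z),$$

$$\chi_\omega(u+\gamma)=(-1)^{mab\,\gamma\cdot\gamma}\,\chi_\omega(u)=\chi_\omega(u).$$

Here we used that $a$ and $b$ are not both even, and that $\gamma\cdot\gamma$ is even. As $\omega$ is primitive, the real zeros of $\theta_\omega$ are exactly the integers, and they are simple. Also $\sin\pi z/\theta_\omega(z)$ is even. So the Lemma applies to

$$f_\omega(v)=\chi_\omega(u)\prod_s\frac{\sin\pi x_s}{\theta_\omega(x_s)}.$$

By construction, $\widehat Af_\omega=\omega^{-k}e^{\pi ib\omega Q}\phi(\omega\,\cdot)$. Thus (1) and (2) give

$$\langle\widehat Af_\omega\rangle(t)=\omega^p\,e^{\pi inb\omega t^2}F(\omega t).\tag{8}$$

By the Lemma, the function (8) has no real poles. So $F$ has no poles on the line $\mathbb R\omega$, for any primitive $\omega$. But by (4), any pole $t_0$ of $F$ satisfies $\nu_st_0\in\Omega$ for some nonzero integer $\nu_s$, and so lies on such a line. Hence $F$ is entire.

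By the Lemma again, (8) has period $1$. For $\omega=1$ and $\omega=\tau$, this is (7).

It follows that $\|F(t)\|\exp\big(-\pi n(\operatorname{Im}t)^2/\operatorname{Im}\tau\big)$ is $\Omega$-periodic, hence bounded. If $n\le0$, then $F$ is bounded, and so constant by Liouville's theorem. If $n<0$, letting $\operatorname{Im}t\to\infty$ shows that the constant is zero. ∎

*Proof of Theorem 1.* Consider the pairs $(\lambda,j)$ with $\lambda$ a weight of $E_j$. Their multiplicities are invariant under the affine Weyl group [K, Proposition 3.7 and §6.5]. This group is generated by the finite Weyl group and the maps

$$(\lambda,j)\longmapsto\big(\lambda+m\gamma,\ j+\lambda\cdot\gamma+\tfrac m2\,\gamma\cdot\gamma\big),\qquad\gamma\in L_0,\tag{9}$$

which express conjugation by the loops $\gamma$. So the formal character of $E$ is a sum of orbit sums

$$\chi(u)=\sum_{(\lambda,j)\in\mathcal O}q^je(\lambda\cdot u),$$

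and only finitely many orbits $\mathcal O$ contribute to each power of $q$.

If $m>0$, then $j-\lambda\cdot\lambda/2m$ is constant on $\mathcal O$. If $m=0$, the condition $j\ge0$ forces $\lambda=0$, and $\mathcal O$ is a point. In both cases $\chi$ converges locally uniformly for $u\in\mathbb C^l$ and $|q|<1$. It is Weyl-invariant and $L_0$-periodic, and reindexing the sum by (9) gives the second law in (6). So the Proposition applies to $\chi$ for every $\tau$.

Now $F=\langle\widehat Af_1\rangle$, where

$$f_1=\chi(u)\prod_s\prod_{j\ge1}\frac1{(1-q^je(x_s))(1-q^je(-x_s))}=:\sum_{j\ge0}q^jg_j(v).$$

This function is holomorphic in $(v,q)$ near $\{0\}\times\{|q|<1\}$. Each Taylor coefficient of $F$ at $t=0$ is a fixed finite linear combination of derivatives of $f_1$ at $v=0$. Therefore $F=\sum_jq^j\langle\widehat Ag_j\rangle$ holds for each coefficient in $t$, as a convergent power series in $q$.

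The Proposition holds for all $0<|q|<1$. So each $\langle\widehat Ag_j\rangle$ is constant if $n=0$ and zero if $n<0$. Summing $g_j$ over the orbits, with multiplicity, gives the character that defines $\Theta_j$. Since $p$ was arbitrary, (3) proves the theorem. ∎

**Remark.** The proof works equally for any compact simply connected group in place of $\mathrm{Spin}(2l)$. Replace $m\,u\cdot u$ by the quadratic form of the level, which is even on the coroot lattice, and replace $m\,p_1(V)$ by the corresponding characteristic class.

## 4. The spin$^c$ theorem

The proof of the main theorem is complete. We now show that the same argument gives the spin$^c$ results [LM2, Theorems 2.2 and 2.3], which extend work of Dessai to families.

Assume only that $TX$ has an equivariant spin$^c$ structure, with Dirac operator $D^c$ and class $c_1(TX)_{S^1}$. Keep $V$ as before, and let $W$ be an equivariant complex bundle of rank $r$. Assume that, rationally,

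$$c_1(W)_{S^1}=c_1(TX)_{S^1},\qquad p_1(V+W-TX)_{S^1}=n\eta^2.$$

Let $N\ge1$ divide $c_1(W)\in H^2(M;\mathbb Z)$. Let $\beta\in\frac1N\mathbb Z\cap[0,1)$ and $y=e(\beta)$. With $\Delta(V)$ the spinor bundle of $V$, consider

$$D^c\otimes\Delta(V)\otimes\Lambda_{-1/y}W^*\otimes\bigotimes_{j\ge1}\Big(S_{q^j}TX_{\mathbb C}\otimes\Lambda_{q^j}V_{\mathbb C}\otimes\Lambda_{-yq^j}W\otimes\Lambda_{-q^j/y}W^*\Big).$$

Add coordinates $w\in\mathbb C^r$ for the Chern roots of $W$. Put

$$\vartheta_0(z)=\frac{\theta(z)}{\theta'(0)},\qquad\vartheta_\beta(z)=\frac{\theta(z+\beta)}{\theta(\beta)}\quad(0<\beta<1).$$

By the hypothesis on $c_1$, formula (3) holds for $D^c$ with $\widehat A$ replaced by $A=\widehat A\,e^{\pi i\sum w_s}$. So, up to a nonzero factor depending only on $\tau$, the degree $2p$ part of the equivariant Chern character of the index is

$$F(t,\tau)=\langle\phi\rangle(t),\qquad\phi=\prod_s\frac{x_s}{\vartheta_0(x_s)}\prod_s\vartheta_{1/2}(u_s)\prod_s\vartheta_\beta(w_s).$$

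In the notation of [LM2], this is the degree $2p$ part of $F_1^\beta$ when $\beta\ne0$. When $\beta=0$, it is that of a constant multiple of $F_1$, and we may take $N=1$. Put $\delta=r$ if $\beta=0$, and $\delta=0$ otherwise.

**Theorem 2.** *The function $F$ is holomorphic for $t\in\mathbb C$ and $\operatorname{Im}\tau>0$. It is independent of $t$ if $n=0$, and zero if $n<0$. It transforms as a Jacobi form of index $n/2$ and weight $k+p-\delta$ under $(N\mathbb Z)^2\rtimes\Gamma_1(2N)$. If $V=0$ and $\beta=0$, then $\Gamma_1(2N)$ may be replaced by $SL_2(\mathbb Z)$.*

*Proof.* If $r>0$, enlarge $G$ by the connected factor

$$\{(g,z)\in U(r)\times U(1):\det g=z^N\},$$

whose lattice is $L_1=\{\gamma\in\mathbb Z^r:N\mid\sum\gamma_s\}$. The frame bundle of $W$ lifts to this group because $\det W$ has an $N$th root. The action lifts after we replace the circle by its $N$-fold cover. This replaces $F(t)$ by $F(Nt)$ and $n$ by $N^2n$.

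The Lemma holds for the enlarged group with $A$ in place of $\widehat A$, by the same proof. Put $Q=u\cdot u+w\cdot w-x\cdot x$. For primitive $\omega=a+b\tau$, define $f_\omega$ by

$$Af_\omega=\omega^{-k}e^{\pi ib\omega Q}\phi(\omega\,\cdot).$$

By (5), $\chi(u)=\prod_s\vartheta_{1/2}(u_s)$ satisfies (6) with $m=1$. Up to a constant, $f_\omega$ is the function used in §3 for this $\chi$, multiplied by $\prod_sh(w_s)$, where

$$h(z)=e^{-\pi iz+\pi ib\omega z^2}\theta(\omega z+\beta).$$

The function $h$ is entire, and (5) gives $h(z+1)=y^{-b}h(z)$. Since $y^N=1$, the product $\prod_sh(w_s)$ is $L_1$-periodic. So the Lemma applies to $f_\omega$, and the proof of the Proposition goes through unchanged.

Return to the original circle. We have shown that $F$ is entire in $t$ and obeys the elliptic law of index $n/2$ for translations by $N\Omega$. We have also proved the assertions for $n\le0$. By (4), $F$ is jointly holomorphic away from the locally finite family of curves $\nu_st\in\mathbb Z+\mathbb Z\tau$ with $\nu_s\ne0$. Cauchy's formula in $t$, on a small circle avoiding these curves, gives joint holomorphy everywhere.

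It remains to check the modular law, which played no part above. Let $\sigma\in SL_2(\mathbb Z)$ have bottom row $(c,d)$, and put $J=c\tau+d$. Jacobi's formula says that

$$\vartheta_0(z/J,\sigma\tau)=J^{-1}e^{\pi icz^2/J}\vartheta_0(z,\tau).$$

If $\beta\ne0$ and both $c\beta$ and $(d-1)\beta$ are integers, this formula and (5) give

$$\vartheta_\beta(z/J,\sigma\tau)=e^{\pi icz^2/J}\vartheta_\beta(z,\tau).$$

For $\sigma$ in the stated group, it follows that $\phi(v/J,\sigma\tau)=J^{-\delta}e^{\pi icQ/J}\phi(v,\tau)$. Then (1) and (2) give

$$F(t/J,\sigma\tau)=J^{k+p-\delta}e^{\pi inct^2/J}F(t,\tau).\qquad∎$$

## References

[An] M. Ando, *The sigma orientation for analytic circle-equivariant elliptic cohomology*, Geom. Topol. 7 (2003), 91–153.

[AB] M. F. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984), 1–28.

[AH] M. F. Atiyah and F. Hirzebruch, *Spin-manifolds and group actions*, in Essays on Topology and Related Topics, Springer, 1970, 18–28.

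[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators IV*, Ann. of Math. 93 (1971), 119–138.

[BT] R. Bott and C. Taubes, *On the rigidity theorems of Witten*, J. Amer. Math. Soc. 2 (1989), 137–186.

[DJ] A. Dessai and R. Jung, *On the rigidity theorem for elliptic genera*, Trans. Amer. Math. Soc. 350 (1998), 4195–4220.

[GLW] J. Guan, K. Liu and Y. Wang, *Several new Witten rigidity theorems for spin$^c$ manifolds*, arXiv:2512.16088.

[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[L1] K. Liu, *On elliptic genera and theta-functions*, Topology 35 (1996), 617–640.

[L2] K. Liu, *On modular invariance and rigidity theorems*, J. Differential Geom. 41 (1995), 343–396.

[LM1] K. Liu and X. Ma, *On family rigidity theorems I*, arXiv:math/9910047.

[LM2] K. Liu and X. Ma, *On family rigidity theorems II*, arXiv:math/9911035.

[LMZ] K. Liu, X. Ma and W. Zhang, *Rigidity and vanishing theorems in K-theory I*, arXiv:math/9912108.

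[R] I. Rosu, *Equivariant elliptic cohomology and rigidity*, arXiv:math/9912089.

[T] C. Taubes, *$S^1$ actions and elliptic genera*, Comm. Math. Phys. 122 (1989), 455–526.

[Wa] R. Waelder, *Rigidity of differential operators and Chern numbers of singular varieties*, arXiv:0902.4518.

[Wi] E. Witten, *The index of the Dirac operator in loop space*, in Lecture Notes in Math. 1326, Springer, 1988, 161–181.
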